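\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\hc}{h^{\mathrm{cris}}}
\newcommand{\hs}{h^{\mathrm{st}}}

\begin{document}

\title{Limits of torsion crystalline and semi-stable representations and the growth of Hodge-Tate weights}
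\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field with perfect residue field and ramification degree $e$, and let $T$ be a finite free $\Zp$-representation of its Galois group. Suppose that each $T/p^nT$ is torsion crystalline with Hodge-Tate weights in $[0,h(n)]$. We show that $T$ is crystalline if $\limsup h(n)/n$ is less than an explicit constant depending only on $e$. The constant is optimal when $K$ is unramified or cyclotomic. In the semi-stable case the threshold has a different order of magnitude: $T$ is semi-stable if $\limsup h(n)\log_p n/n<1$, whereas there are counterexamples with $\limsup h(n)\log_p n/n\le 2$. The bound known previously was logarithmic in $n$ in both cases.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, a perfect field $k$ of characteristic $p$, and a totally ramified extension $K$ of $K_0=W(k)[\frac1p]$ of degree $e$. A \textit{lattice} is a finite free $\Zp$-module $T$ with a continuous action of $G_K=\mathrm{Gal}(\overline K/K)$. We call it crystalline, semi-stable or de Rham when $T[\frac1p]$ is so. The cyclotomic character $\chi$ has Hodge-Tate weight $-1$. A torsion representation is \textit{torsion crystalline} (resp. \textit{torsion semi-stable}) \textit{of weight} $h$ if it is a quotient of a crystalline (resp. semi-stable) lattice, of any rank, with Hodge-Tate weights in $[0,h]$. Write $\hc_T(n)$ (resp. $\hs_T(n)$) for the least such $h$ for $T/p^nT$, or $\infty$ if there is none.

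T. Liu proved the following conjecture of Fontaine.

\begin{thm}\label{thm:1.1} \emph{(\cite{Liu07})}
If $\hc_T$ (resp. $\hs_T$) is bounded, then $T$ is crystalline (resp. semi-stable).
\end{thm}

R. Liu asked whether the weights may be allowed to tend to infinity (\cite[Question 1.4]{Gao}). Gao showed that they may if they stay below $\frac1{2d}\log_{16}n$, where $d$ is the rank of $T$ (\cite[Theorem 1.5]{Gao}). In the other direction, Gao and T. Liu showed that $\hc_T(n)=O(n)$ for every $T$ when $k$ is finite (\cite[Section 3.3]{GL}). To our knowledge, the range between logarithmic and linear growth has remained open.

We determine the order of the threshold in both cases. Put
\[
\kappa(e)=\sum_{i\ge0}\min\Big(1,\frac{e}{p^i(p-1)}\Big).
\]
For example, $\kappa(1)=\frac p{(p-1)^2}$ and $\kappa(p^{m-1}(p-1))=m+\frac1{p-1}$.

\begin{thm}\label{thm:1.2}
If $\limsup_n \hc_T(n)/n<1/\kappa(e)$, then $T$ is crystalline.

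For every $K$, there is a lattice $T$ with $\hc_T(n)=O(n)$ which is not Hodge-Tate. If $K=K_0(\mu_{p^m})$ with $m\ge0$, it can be chosen with $\limsup_n \hc_T(n)/n=1/\kappa(e)$.
\end{thm}

In the semi-stable case, sublinear growth is not enough.

\begin{thm}\label{thm:1.3}
If $\hs_T(n)=o(n)$, then $T$ is de Rham. If $\limsup_n \hs_T(n)\log_pn/n<1$, then $T$ is semi-stable.

For every $K$, there is a tamely ramified lattice $T$ with finite image which is not semi-stable and satisfies $\limsup_n \hs_T(n)\log_pn/n\le2$.
\end{thm}

We do not determine the best constant in Theorem \ref{thm:1.2} for the remaining $K$, nor where the best constant in Theorem \ref{thm:1.3} lies in $[1,2]$.

As an application, we obtain a statement for local systems. For bounded weights, see \cite{Moon} and \cite[Corollary 1.5]{GY}.

\begin{cor}\label{cor:1.4}
Let $\mathbb T$ be a $\Zp$-local system on the generic fiber of a smooth (resp. semi-stable) $p$-adic formal scheme over $\cO_K$. Suppose that each $\mathbb T/p^n$ is a quotient of a crystalline (resp. semi-stable) $\Zp$-local system with weights in $[0,h(n)]$, where $h(n)=o(n)$ (resp. $\limsup h(n)\log_pn/n<1$). Then $\mathbb T$ is crystalline (resp. semi-stable).
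\end{cor}

The proofs in \cite{Liu07} and \cite{Gao} take a limit of torsion Breuil-Kisin modules. We instead attach to each $n$ a space of almost invariant vectors in a fixed Banach space, and show that these spaces form a Cauchy sequence. The estimate behind this (Lemma \ref{lem:3.2}) is a quantitative form of Fontaine's argument for the independence of periods, in the spirit of the bounds of Dwork and Robba \cite{DR}. The constant $\kappa(1)$ already appears in Berger's continuity estimate for Wach modules \cite{Ber04}, and the operator $\prod_i(\nabla-i)$ in the proof of Theorem \ref{thm:4.3} is familiar from his work. The semi-stable counterexample is constructed in Section \ref{sec:5}, by correcting a Breuil-Kisin module whose Frobenius commutes with the Galois action only modulo a large power of $u$.

\section{Breuil-Kisin Modules and Periods}\label{sec:2}

Let $\mathbf C$ be the completion of $\overline K$ and $A=W(\cO_{\mathbf C}^\flat)$. We normalize the valuation $v$ on $\mathbf C$, and hence on $\mathbf C^\flat$, by $v(p)=1$. Choose a uniformizer $\pi$ of $K$ with Eisenstein polynomial $E$, a compatible system $\pi^\flat$ of $p$-power roots of $\pi$, and a compatible system $\zeta$ of primitive $p$-power roots of unity. Put
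\[
u=[\pi^\flat],\quad \mu=[\zeta]-1,\quad \nu=\varphi^{-1}(\mu),\quad \xi=\mu/\nu,\quad t=\log[\zeta].
\]
Both $\xi$ and $E=E(u)$ generate the kernel of $A\to\cO_{\mathbf C}$. Define $c(g)\in\Zp$ by $g(u)=[\zeta]^{c(g)}u$, and let $G_\infty=\{g: c(g)=0\}$. The ring $A$ is faithfully flat over $\fS=W(k)[\![u]\!]$, and we write $\fM_A=A\otimes_\fS\fM$.

For $r>0$, the formula $v_r(\sum p^i[x_i])=\min_i(i+rv(x_i))$ defines a multiplicative $G_K$-invariant valuation on $A[\frac1p]$. Let $|\cdot|_r=p^{-v_r}$, and let $B_r$ be the completion, with unit ball $B_r^\circ$. We have inclusions $B_r\subset B_{r'}$ for $r\le r'$ and isomorphisms $\varphi:B_{pr}\to B_r$, and $B_r\subset B^+_{\mathrm{cris}}$ for $r\le\frac1p$ (cf. \cite[Chapter 1]{FF}). There are continuous maps $B_r\to W(\bar k)[\frac1p]$, which kill $u$ and $t$, and $B_r\to\BdR^+$ for $r\le1$.

\begin{lem}\label{lem:2.1}
\begin{enumerate}
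\item $v_r(\mu)=\sum_{i\ge0}\min(1,r/p^i)$. In particular, $v_{e/(p-1)}(\mu)=\kappa(e)$, and $v_r(\nu)\le\log_pr+2$ for $r\ge1$.
\item $A\cap u^\ell B_r=u^\ell A$, and $p,E,\mu$ are non-zero-divisors on $A/u^\ell$.
\item Let $Z$ be a finite $\fS/(u,p^n)$-module of exponent $p^j$. If $\nu^h$ kills $Z_A$, then $j\le h(\log_p(en)+2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $\mu=\varphi^{-j}(\mu)\prod_{i<j}\varphi^{-i}(\xi)$, use $v_r(\xi)=\min(1,r)$, and let $j\to\infty$. An element $x\in A$ lies in $u^\ell A$ if and only if $v_r(x)\ge\ell r/e-o(r)$ as $r\to\infty$, and this gives (2). In (3), if $j>0$, then $\nu^h\in(u,p^j)A$, so $j\le hv_{ej}(\nu)$.
\end{proof}

We recall the results on semi-stable lattices that we need.

\begin{thm}\label{thm:2.2} \emph{(cf. \cite{Kis}, \cite{Liu10}, \cite{Liu18}, \cite[Appendix F]{EG})}
Let $L$ be a semi-stable lattice with weights in $[0,h]$. Its Breuil-Kisin module $\fM=\fM(L)$ is a finite free $\varphi$-stable $\fS$-submodule of $A\otimes L$ with the following properties.
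\begin{enumerate}
\item $(\fM/p^n)[\frac1u]$ is the \'etale $\varphi$-module of $L/p^n$.
\item $\fM_A$ is a $G_K$-stable submodule of $A\otimes L$ containing $\nu^h(A\otimes L)$. It does not depend on $\pi^\flat$, and it does not change when $K$ is replaced by a finite extension.
\item Put $M(L)=\varphi(\fM_A)$. Then $G_K$ acts trivially on the image of $\fM$ in $W(\bar k)\otimes_A\fM_A$ and on the image of $\varphi(\fM)$ in $M(L)/\xi$.
\end{enumerate}
Moreover, suppose that a lattice $T$ becomes semi-stable with weights $\ge0$ over a finite Galois extension $K'/K$. Then $\fM(T|_{G_{K'}})_A$ is $G_K$-stable, and $T$ is semi-stable if and only if the inertia group of $K$ acts trivially on $W(\bar k)\otimes_A\fM(T|_{G_{K'}})_A$.
\end{thm}

\noindent Note that $\mu^h(A\otimes L)\subset M(L)\subset A\otimes L$.

\begin{thm}\label{thm:2.3} \emph{(\cite[Section 7.1]{GaoBK})}
Let $\fM$ be a finite free $\fS$-module with a linear map $\varphi^*\fM\to\fM$ whose cokernel is killed by $E^h$. Suppose that $\fM_A$ has a continuous semilinear $G_K$-action which commutes with $\varphi$, that $G_\infty$ acts trivially on $\fM$, and that $G_K$ acts trivially on the image of $\fM$ in $W(\bar k)\otimes_A\fM_A$. Then $(W(\mathbf C^\flat)\otimes_\fS\fM)^{\varphi=1}$ is a semi-stable lattice with weights in $[0,h]$.
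\end{thm}

The next two lemmas produce invariant vectors, with bounds that do not depend on the rank.

\begin{lem}\label{lem:2.4}
If $L$ is crystalline with weights $\ge0$ and $r\ge e/(p-1)$, then $B_r^\circ\otimes_AM(L)$ has a basis fixed by $G_K$.
\end{lem}

\begin{proof}
By \cite[Theorem 5.6 and Section 7]{BS}, $\fM(L)_A$ is the value on the prism $(A,(E))$ of a locally free prismatic crystal $\mathcal E$ on $\cO_K$. Let $A'$ be the $p$-adic completion of the subring $A[u^j/j!:j\ge1]$ of $A[\frac1p]$. It is a $p$-torsion free $\delta$-ring with a $G_K$-action, and $\varphi(E)/p$ is a unit in it. Thus $\varphi:(A,(E))\to(A',(p))$ is a map of prisms. The induced map $\cO_K\to A'/p$ sends $\pi$ to $u^p=0$. Hence $\varphi:(W(k),(p))\to(A',(p))$ is a $G_K$-invariant map in the prismatic site of $\cO_K$. The crystal property gives an equivariant isomorphism $A'\otimes_AM(L)\cong A'\otimes_{\varphi,W(k)}\mathcal E(W(k))$. Finally, $A'$ maps to $B_r^\circ$ since $v_r(u)\ge\frac1{p-1}$.
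\end{proof}

\begin{lem}\label{lem:2.5}
There is an integer $a$, depending only on $K$, with the following property. For every semi-stable $L$ with weights $\ge0$ and every $\ell\ge1$, the $A$-span of $(M(L)/\xi^\ell)^{G_K}$ contains $p^{a\ell}(M(L)/\xi^\ell)$.
\end{lem}

\begin{proof}
For $i\ge1$, the module $\xi^iA/\xi^{i+1}A$ is a principal fractional ideal in $\mathbf C(i)$. By the integral form of Tate's theorem (\cite[Theorem 4.4.3]{BSSW}), its $H^1$ is killed by $p^{a_0+v(i)}$ for some $a_0$ depending only on $K$. Put $s_i=a_0i+v(i!)$, so that $s_i\le a_1i$ with $a_1=a_0+1$.

By Theorem \ref{thm:2.2}(3), $M=M(L)$ has a basis $(x_j)$ which is invariant modulo $\xi$. So $\xi^iM/\xi^{i+1}M$ is a sum of copies of $\xi^iA/\xi^{i+1}A$, and an invariant of $M/\xi^i$ lifts to an invariant of $M/\xi^{i+1}$ after multiplication by $p^{a_0+v(i)}$. Inductively we get invariants of $M/\xi^\ell$ of the form
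\[
p^{s_{\ell-1}}\Big(x_j+\sum_{0<i<\ell}p^{-s_i}\xi^iw_{ij}\Big),\qquad w_{ij}\in M.
\]
The matrix of the vectors in parentheses is congruent to $1$ modulo $\xi/p^{a_1}$ over the ring $A[\xi/p^{a_1}]$. Its inverse modulo $\xi^\ell$ therefore has denominator at most $p^{a_1\ell}$, and we can take $a=2a_1$.
\end{proof}

\section{$(\varphi,\Gamma)$-modules and Almost Invariant Vectors}\label{sec:3}

Let $T$ be a lattice of rank $d$ and $V=T[\frac1p]$. Put $H=\ker\chi$ and $\Gamma=G_K/H$. We assume in this section that $K(\mu_{p^\infty})/K$ is totally ramified. Fix an interval $I=[r_1,r_2]\subset(0,\infty)$ with rational endpoints, and let $\tB$ be the completion of $A[\frac1{pu}]$ for $|\cdot|=\max_{r\in I}|\cdot|_r$. We write $C$ for constants which depend only on $T$ and $I$.

The ring $\tB$ satisfies the Tate-Sen conditions (\cite[Proposition 1.1.12]{Ber08}). We use them in the following form, together with the standard description of the imperfect rings and the overconvergence of $V$ (cf. \cite{CC}, \cite[Sections 7--10]{Col}, \cite[Sections 4 and 5]{Ber02}).
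\begin{itemize}
\item The union of the $\tB^{H'}$ over the open subgroups $H'\subset H$ is dense in $\tB$. Each $\tB^{H'}$ contains an element $\alpha$ with $\mathrm{Tr}_{H/H'}(\alpha)=1$ and $|\alpha|\le C$.
\item For $m\gg0$ there are a closed subring $\Lambda_m\subset\tB^H$ containing $t$ and a continuous $\Lambda_m$-linear $\Gamma$-equivariant projection $R_m:\tB^H\to\Lambda_m$. If $\gamma\in\Gamma$ is near $1$ and $v(\chi(\gamma)-1)\le m$, then $\gamma-1$ is invertible on $\ker R_m$. Its inverse is bounded independently of $m$ and $\gamma$.
\item $\Lambda_m$ is the ring of analytic functions on a closed annulus over $K_0$, in a variable $X$. The $|\cdot|_r$ for $r\in I$ are its Gauss norms.
\item $\cV=\tB\otimes V$ has a basis fixed by $H$ whose $\Lambda_m$-span $D$ is $\Gamma$-stable for all $m\gg0$. The action of $\Gamma$ on $D$ is locally analytic. Its derivative $\nabla$ lies over a derivation of $\Lambda_m$ with $\nabla t=t$ and $\nabla\Lambda_m\subset t\Lambda_m$.
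\end{itemize}

We give $\cV$ the norms $\|\cdot\|$ and $\|\cdot\|_r$ defined by this basis. They are equivalent to the norms defined by $T$. Fix $\gamma\ne1$ sufficiently near $1$, then fix $m$ large and write $\Lambda=\Lambda_m$. Since $\chi(\gamma)$ and the matrix of $\gamma$ are near $1$, the operator $\chi(\gamma)^\ell\gamma-1$ has a bounded inverse on $\ker R_m\otimes_\Lambda D$ for every $\ell\ge0$. For $1\le\ell\le\infty$, let $\|y\|_{(\ell)}$ be the distance from $y$ to $t^\ell\cV$, where $t^\infty=0$.

\begin{lem}\label{lem:3.1}
Let $\varepsilon>0$. The following hold with $C$ independent of $\ell$.
\begin{enumerate}
\item Suppose that $z,y_1,\dots,y_s\in D$ and $a_i\in\tB$ satisfy $\|z-\sum a_iy_i\|_{(\ell)}\le\varepsilon$. Then there are $a_i'\in\Lambda$ with $|a_i'|\le C|a_i|$ such that $z-\sum a_i'y_i$ is within $C\varepsilon$ of $t^\ell D$.
\item Suppose that $y\in\cV$ satisfies $\|gy-y\|_{(\ell)}\le\varepsilon$ for all $g\in G_K$. Then there is $y'\in D$ with $\|y-y'\|_{(\ell)}\le C\varepsilon$ and $\|\nabla y'\|_{(\ell)}\le C\varepsilon$.
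\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $w$ with $\|z-\sum a_iy_i-t^\ell w\|\le2\varepsilon$. By density, we may assume that $w$ and the $a_i$ are fixed by some $H'$. Now apply the $\Lambda$-linear projection $x\mapsto R_m\mathrm{Tr}_{H/H'}(\alpha x)$ to each coordinate. Taking $s=0$, we see that $\|\cdot\|_{(\ell)}$ is equivalent on $D$ to the quotient norm of $D/t^\ell D$, uniformly in $\ell$.

For (2), we may again assume that $y$ is fixed by some $H'$. Since $\mathrm{Tr}(\alpha y)-y=\sum_{\sigma\in H/H'}\sigma(\alpha)(\sigma y-y)$, we may then assume that $y$ is fixed by $H$. Put $y'=R_my$ and $\mathcal X=\ker R_m\otimes_\Lambda D$. Applying a trace as above and then $1-R_m$, we see that $(\gamma-1)(y-y')$ is within $C\varepsilon$ of $t^\ell\mathcal X$. The operator $(\gamma-1)^{-1}$ preserves $t^\ell\mathcal X$, because $\chi(\gamma)^\ell\gamma-1$ is invertible on $\mathcal X$. So $\|y-y'\|_{(\ell)}\le C\varepsilon$, and hence $\|gy'-y'\|_{(\ell)}\le C\varepsilon$ for all $g$. Finally, for a fixed $\gamma'$ near $1$, the operator $\nabla=\log\gamma'/\log\chi(\gamma')$ on $D$ is the product of $\gamma'-1$ and a bounded operator preserving every $t^\ell D$.
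\end{proof}

Now fix an irrational $r\in I$. Let $\mathcal H$ be the completion of $K_0(X)$ for $|\cdot|_r$, and let $\partial=X\frac d{dX}$. Elements of $\mathcal H$ are Laurent series, and each non-zero element has a unique term of largest norm. The operator $\nabla$ extends to $\mathcal H\otimes_\Lambda D=\mathcal H^d$, and $\nabla=\frac{\nabla X}X\partial$ on $\mathcal H$.

\begin{lem}\label{lem:3.2}
Let $W\subset\mathcal H^d$ be a $K_0$-subspace of dimension $d+1$, consisting of Laurent polynomials with exponents in $[-J,J]$. If $\|\nabla y\|_r\le\varepsilon\|y\|_r$ for all $y\in W$, then $\varepsilon\ge(CJ)^{-2^{d+1}}$.
\end{lem}

\begin{proof}
We omit the subscript $r$. Let $f$ be a quotient of Laurent polynomials with exponents in $[-dJ,dJ]$, and let $b$ be the constant term of its Laurent series. If $f\ne b$, then the largest term of $f-b$ has exponent $i$ with $0<|i|_\infty\le2dJ$. Thus
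\begin{equation}\label{eq:3.1}
|f-b|\le2dJ\,|\partial f|.
\end{equation}

Choose an orthogonal basis $y_1,\dots,y_{d+1}$ of $W$ over $K_0$ with $p^{-1}<\|y_j\|\le1$. Put $\rho_j=\|y_1\wedge\dots\wedge y_j\|\le1$, so that $\rho_0=1$ and $\rho_{d+1}=0$. Suppose $\rho_{j-1}\ne0$, and choose a minor of $(y_1,\dots,y_{j-1})$ of norm $\rho_{j-1}$. There is a unique vector $z=y_j-\sum_{i<j}f_iy_i$ which vanishes in the rows of this minor. By Cramer's rule, the $f_i$ are quotients as above, $|f_i|\le1/\rho_{j-1}$, and $\|z\|\le\rho_j/\rho_{j-1}$. Applying Cramer's rule to
\[
\sum_{i<j}\nabla(f_i)y_i=\nabla y_j-\sum_{i<j}f_i\nabla y_i-\nabla z
\]
gives $|\partial f_i|\le C\max(\varepsilon,\rho_j)/\rho_{j-1}^2$. Let $b_i$ be the constant term of $f_i$. By orthogonality and (\ref{eq:3.1}),
\[
p^{-1}\le\Big\|y_j-\sum_{i<j}b_iy_i\Big\|\le CJ\max(\varepsilon,\rho_j)/\rho_{j-1}^2.
\]
After enlarging $C$, this reads $\max(\varepsilon,\rho_j)\ge\rho_{j-1}^2/(CJ)$. If $\varepsilon<(CJ)^{-2^{d+1}}$, then induction gives $\rho_j\ge(CJ)^{1-2^j}$ for all $j\le d+1$. This contradicts $\rho_{d+1}=0$.
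\end{proof}

\section{Limits of Torsion Representations}\label{sec:4}

We now prove Theorem \ref{thm:1.2} and the positive part of Theorem \ref{thm:1.3}. A finite unramified extension of $K$ preserves the hypotheses, and the conclusions descend along it. So we may use Section \ref{sec:3}.

Given a surjection $L\to T/p^nT$ of representations, we choose a $\Zp$-linear lift $f:L\to T$. It is surjective, and it is equivariant modulo $p^n$.

\begin{thm}\label{thm:4.1}
If $\limsup\hc_T(n)/n<1/\kappa(e)$, then $T$ is crystalline.
\end{thm}

\begin{proof}
By Lemma \ref{lem:2.1}(1), there are an irrational $r>e/(p-1)$ and $\eta>0$ such that $\hc_T(n)v_r(\mu)\le(1-\eta)n$ for $n\gg0$. Choose $I$ with $e/(p-1)\le r_1<r<r_2$.

Let $L\to T/p^nT$ be a surjection, with $L$ crystalline with weights in $[0,h]$ and $h=\hc_T(n)$. Apply $f$ to the basis in Lemma \ref{lem:2.4}. We get vectors $y_i\in B_{r_1}^\circ\otimes T$ which are invariant modulo $p^n$ and whose span contains $\mu^hT$. Over the valuation ring of $\mathrm{Frac}(B_r)$, this span is free of rank $d$. By Nakayama's lemma it is generated by $d$ of the vectors, say $y_1,\dots,y_d$. Hence
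\begin{equation}\label{eq:4.1}
\max_i|b_i|\le Cp^{(1-\eta)n}\Big\|\sum_{i\le d}b_iy_i\Big\|_r\qquad(b_i\in K_0).
\end{equation}
Let $W_n\subset B_r\otimes V$ be the $K_0$-span of $y_1,\dots,y_d$. It has dimension $d$, and
\begin{equation}\label{eq:4.2}
\|gy-y\|_r\le Cp^{-\eta n}\|y\|_r\qquad(y\in W_n,\ g\in G_K).
\end{equation}

By Lemma \ref{lem:3.1}(2) with $\ell=\infty$, there are $y_i'\in D$ such that $y_i-y_i'$ and $\nabla y_i'$ have norm at most $Cp^{-n}$. We have $\|y_i'\|\le C$, and $r$ is interior to $I$. So deleting the terms of $y_i'$ with exponent outside $[-J,J]$, for a suitable $J=O(n)$, changes it by at most $p^{-n}$ in $\|\cdot\|_r$. Call the result $y_i''$, and extend $y_i\mapsto y_i''$ linearly to a map from $W_n$ onto a space $W_n''$. By (\ref{eq:4.1}),
\begin{equation}\label{eq:4.3}
\|y-y''\|_r,\ \|\nabla y''\|_r\le Cp^{-\eta n}\|y\|_r\qquad(y\in W_n).
\end{equation}

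Suppose that $y\in W_n''$ has distance $\sigma\|y\|_r>0$ from $W_{n+1}''$. Both components of a vector $w\in K_0y\oplus W_{n+1}''$ have norm at most $\|w\|_r/\sigma$. So for $n\gg0$, Lemma \ref{lem:3.2} applies to this space with $\varepsilon=Cp^{-\eta n}/\sigma$. It gives $\sigma\le n^{O(1)}p^{-\eta n}$. By (\ref{eq:4.3}), every $y\in W_n$ is therefore within $p^{-\eta n/2}\|y\|_r$ of $W_{n+1}$, once $n\ge n_0$.

Using an orthogonal basis of $W_n$, we get linear maps $W_n\to W_{n+1}$ which move each $y$ by at most $p^{-\eta n/2}\|y\|_r$. Their composites converge to an isometric embedding $W_{n_0}\to B_r\otimes V$. Its image is fixed by $G_K$, by (\ref{eq:4.2}). Since a power of $\varphi$ embeds $B_r$ in $B_{\mathrm{cris}}^+$, we conclude that $\dim_{K_0}D_{\mathrm{cris}}(V)\ge d$.
\end{proof}

\begin{prop}\label{prop:4.2}
Let $K=K_0(\mu_{p^m})$. There is a lattice $T$ of rank one which is not Hodge-Tate and has $\limsup\hc_T(n)/n=1/\kappa(e)$.
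\end{prop}

\begin{proof}
Let $w$ be the order of the torsion subgroup of $\chi(G_K)$, and let $\psi=\chi^{-w}$. The image of $\psi$ is a procyclic group $1+p^a\Zp$. Here $(w,a)=(1,m)$ if $p^m>2$. Otherwise $(w,a)$ is $(p-1,1)$ for odd $p$ and $(2,3)$ for $p=2$. In each case $a+\frac1{p-1}=w\kappa(e)$.

Let $b$ generate $1+p^a\Zp$, and let $T=\psi^s$ with $s\in\Zp\smallsetminus\mathbf Z$. Let $G_K$ act through $\psi$ on $L=\Zp[Y]/\prod_{i=0}^j(Y-b^i)$, with $b$ acting by $Y$. Then $L$ is a lattice in $\bigoplus_{i\le j}\psi^i$, so it is crystalline with weights in $[0,wj]$. Sending $Y$ to $b^s$ gives a surjection $L\to T/p^nT$ for
\[
n=\sum_{i=0}^jv(b^s-b^i)\ge(j+1)a+v((j+1)!)=wj\kappa(e)+O(\log j).
\]
So the limit superior is at most $1/\kappa(e)$, and equality follows from Theorem \ref{thm:4.1}.
\end{proof}

Restricting this example from $K_0$ to an arbitrary $K$ completes the proof of Theorem \ref{thm:1.2}. We turn to the semi-stable case.

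\begin{thm}\label{thm:4.3}
If $\hs_T(n)=o(n)$, then $T$ is de Rham with weights $\ge0$.
\end{thm}

\begin{proof}
Choose $I\subset(\frac1p,p)$ with $1$ in its interior. Then $\tB$ maps to $\BdR^+$, and $t,\mu,\xi$ generate the same ideal of $\tB$. Fix $\ell_0\ge1$, and put $h=\hs_T(n)$ and $\ell=h+\ell_0$.

Applying $f$ to lifts of the invariants in Lemma \ref{lem:2.5}, we get vectors $y_i\in A\otimes T$ with $\|gy_i-y_i\|_{(\ell)}\le Cp^{-n}$. Their $A$-span contains $p^{a\ell}\mu^hT$ modulo $\xi^\ell$. So for $z\in D$ with $\|z\|\le1$, we can write $t^hz\equiv\sum a_iy_i$ modulo $t^\ell\cV$ with $|a_i|\le C^\ell$. By both parts of Lemma \ref{lem:3.1}, there are $y_i'\in D$ and $a_i'\in\Lambda$ with
\[
|a_i'|\le C^\ell,\qquad\|\nabla y_i'\|_{(\ell)}\le Cp^{-n},\qquad\Big\|t^hz-\sum a_i'y_i'\Big\|_{(\ell)}\le C^\ell p^{-n}.
\]
The operator $\prod_{0\le j<\ell}(\nabla-j)$ maps $\Lambda$ into $t^\ell\Lambda$. By the Leibniz rule, it sends $t^hz$ to a vector with $\|\cdot\|_{(\ell)}\le C^\ell p^{-n}$. Division by $t^h$ costs at most a factor $C^h$, since the Gauss norms are multiplicative. Hence, on the finite dimensional $K_0$-vector space $D/t^{\ell_0}D$,
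\begin{equation}\label{eq:4.4}
\|Q_n(\nabla)\|\le p^{-n+o(n)},\qquad\text{where }Q_n(Y)=\prod_{-h\le j<\ell_0}(Y-j).
\end{equation}

Let $\beta$ be an eigenvalue of $\nabla$ on this space, and let $j_n$ be a root of $Q_n$ nearest to $\beta$. The other roots contribute at most $\sum_{j\ne j_n}v(j-j_n)\le\ell$ to $v(Q_n(\beta))$. So $v(\beta-j_n)\ge n-o(n)$. The integer $j_n-j_{n+1}$ then has size $o(n)$ and valuation at least $n-o(n)$, so it vanishes for $n\gg0$. Thus $\beta$ is an integer less than $\ell_0$. Since $v(Q_n'(\beta))\le\ell=o(n)$, the estimate (\ref{eq:4.4}) also excludes a non-trivial Jordan block.

So $\nabla$ is diagonalizable with integer eigenvalues on every $D/t^{\ell_0}D$. Eigenvectors in $D/tD$ therefore lift to the $t$-adic completion $\widehat D$. Multiplying the lifts by powers of $t$, we see that $\widehat D[\frac1t]^{\nabla=0}$ spans $\BdR\otimes V$. This kernel is finite dimensional, and $\Gamma$ acts on it through a finite quotient. Hence $V$ is de Rham. Its weights are the negatives of the eigenvalues for $\ell_0=1$, so they are $\ge0$.
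\end{proof}

\begin{thm}\label{thm:4.4}
If $\limsup\hs_T(n)\log_pn/n<1$, then $T$ is semi-stable.
\end{thm}

\begin{proof}
By Theorem \ref{thm:4.3} and the $p$-adic monodromy theorem (\cite{Ber02}), $T$ becomes semi-stable over a finite Galois extension $K'$, with weights in some $[0,h_0]$. Let $e'$ be the absolute ramification degree of $K'$. In this proof, $\fS$, $u$ and all Breuil-Kisin modules are formed over $K'$.

Let $L\to T/p^nT$ be a surjection, with $L$ semi-stable over $K$ with weights in $[0,h]$ and $h=\hs_T(n)$. Let $\fP=\fM(T)/p^n$, let $\fN$ be the image of $\fM(L)$ in $\fP[\frac1u]$, and let $\fQ=\fP+\fN$. By Theorem \ref{thm:2.2}, the modules $\fP_A,\fN_A,\fQ_A\subset A\otimes T/p^n$ are $G_K$-stable, $\nu^{h_0}$ kills $(\fQ/\fP)_A$, and $\nu^h$ kills $(\fQ/\fN)_A$. Consider the maps
\[
\fP/u\longrightarrow\fQ/u\longleftarrow\fN/u.
\]
The kernel of the first is a quotient of $(\fQ/\fP)[u]$, and the cokernel of the second is $(\fQ/\fN)/u$. By Lemma \ref{lem:2.1}(3), the product of their exponents is $p^j$ with $j\le(h+h_0)(\log_p(e'n)+2)$.

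Both maps become $G_K$-equivariant after extending scalars to $W(\bar k)$. The inertia group of $K$ acts trivially on $W(\bar k)\otimes\fN$, since $L$ is semi-stable over $K$. So it acts trivially on $W(\bar k)\otimes\fM(T)$ modulo $p^{n-j}$. By hypothesis $n-j\to\infty$, and $T$ is semi-stable by Theorem \ref{thm:2.2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.4}]
The growth conditions do not involve the base field. By Theorems \ref{thm:4.1} and \ref{thm:4.4}, $\mathbb T$ is thus crystalline (resp. semi-stable) at every classical point. By \cite[Theorem 1.1]{GY}, this is equivalent to $\mathbb T$ being crystalline (resp. semi-stable).
\end{proof}

\section{Semi-stable Approximation of Tame Representations}\label{sec:5}

Throughout this section $K=\Qp$. We take $\pi=p$ for odd $p$ and $\pi=6$ for $p=2$, so that $E=u-\pi$. Since $\pi$ is not a $p$-th power in $\Qp(\mu_{p^\infty})$, there is $\tau\in G_K$ with $\chi(\tau)=c(\tau)=1$. We will prove the following.

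\begin{thm}\label{thm:5.1}
Let $q$ be prime to $p$, and let $T$ be the permutation lattice on the $q$-th roots of $\pi$. Then $\hs_T(n)\le(2+o(1))\,n/\log_pn$.
\end{thm}

This completes the proof of Theorem \ref{thm:1.3}. Indeed, the bound persists under restriction to any base field. If $q$ does not divide its ramification degree, the restriction is ramified with finite image, so it is not semi-stable.

We first introduce modules which have a Galois action but no Frobenius. Let $\cO\subset\Qp[\![u]\!]$ be the ring of series converging for $|u|<|p|$. It lies in $B_r$ for $r>1$, and $E$ is a unit in it.

\begin{defn}
A \textit{crystal} is a finite free $\fS$-module $\fP$ with a continuous semilinear $G_K$-action on $\fP_A$, together with a basis of $\cO\otimes\fP$ on which each $g$ acts by $\exp(c(g)tN)$ in $B_r\otimes\fP$ for all $r>1$. Here $N$ is a matrix over $\Qp$ with eigenvalues in $\Zp$. We view it as an endomorphism of $(\fP/u)[\frac1p]$, and call $(\fP/u,N)$ the \textit{fiber} of $\fP$.

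A \textit{congruence} $\fP\equiv\fQ\pmod{u^\ell}$ is an isomorphism $\fP/u^\ell\cong\fQ/u^\ell$ whose $A$-linear extension is $G_K$-equivariant.

A \textit{successor} of $\fP$ \textit{of height} $h$ is a free $\fS$-module $\fP'$ with $\varphi^*\fP\subset\fP'\subset E^{-h}\varphi^*\fP$ such that $\fP'_A$ is $G_K$-stable.
\end{defn}

Crystals are stable under sums and tensor operations. The pullback $P=\varphi^*\fP$ is a crystal with fiber $(\fP/u,pN)$, and every successor is a crystal. Here and below, the continuity of the actions is automatic, since multiplication by $p$ or $E$ is a closed embedding of $A$ into itself.

The given basis of $P$ is defined for $|u|<|p|^{1/p}$, and the formula for the action holds for $r>\frac1p$. So $\widehat P=\Qp[\![E]\!]\otimes P$ carries the connection $\cN=u\frac d{du}+pN$. By Taylor's formula,
\begin{equation}\label{eq:5.1}
g(x)=\exp(c(g)t\cN)x\quad\text{in }\BdR^+\otimes P\qquad(x\in\widehat P).
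\end{equation}
Since $u$ is a unit in $\Qp[\![E]\!]$, the module $\widehat P$ has a horizontal basis. This basis is fixed by $G_K$.

\begin{lem}\label{lem:5.3}
Let $\fP$ be a crystal and $P=\varphi^*\fP$.
\begin{enumerate}
\item $(\tau-1)^j\fP\subset\nu^j\fP_A$. For $x\in P$, the element $x^{(j)}=(\tau-1)^jx/\mu^j$ lies in $P_A$.
\item The image of $x^{(j)}$ in $W(\bar k)\otimes P$ is $(pN)^jx$, and the image of $x^{(1)}$ in $\mathbf C\otimes P$ is $\cN x$.
\item An isomorphism between the fibers of two crystals is a congruence modulo $u$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $a\in A$ lies in $\mu^jA$ if $\varphi^i(a)\in t^j\BdR^+$ for all $i\ge0$ (\cite[5.1.3]{Fon}). So (1) follows from (\ref{eq:5.1}) for the crystals $\varphi^{i*}\fP$ with $i\ge1$.

For (2), expand $x$ as a power series in $u$ in the given basis. On the term of degree $i$, the operator $(\tau-1)/\mu$ acts by $\sum_{l\ge1}\binom{i+pN}l\mu^{l-1}$, which is bounded uniformly in $i$. This gives the first claim, and (\ref{eq:5.1}) gives the second.

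In (3), choose bases which correspond under the isomorphism. The two matrices of $g$ are then both congruent to $\exp(c(g)tN)$ modulo $uB_r$, and we apply Lemma \ref{lem:2.1}(2).
\end{proof}

We call vectors $z_1,\dots,z_s\in P$ \textit{$h$-free} if the $z_i^{(j)}$ with $0\le j<h$ form part of a basis of $P_A$.

\begin{lem}\label{lem:5.4}
Every $E\cN$-stable $\Qp[\![E]\!]$-module between $\widehat P$ and $E^{-h}\widehat P$ is the completion of a unique successor. If $z_1,\dots,z_s$ are $h$-free, then there is a successor $\fP'$ with
\begin{equation}\label{eq:5.2}
\fP'_A=P_A+\sum_{i\le s,\ j<h}A\cdot E^{j-h}z_i^{(j)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\fP'$ be the intersection of the given module with $E^{-h}P$. It is free, because $E^{-h}P/\fP'$ has no $p$-torsion. The given module is stable under $E\frac d{dE}$ in a horizontal basis, so it is spanned by horizontal vectors times powers of $E$. Hence $\BdR^+\otimes\fP'$ is $G_K$-stable, and so is $\fP'_A=P_A[\frac1E]\cap(\BdR^+\otimes\fP')$.

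Apply this to the module generated by $\widehat P$ and the $E^{j-h}\cN^jz_i$. Both sides of (\ref{eq:5.2}) are free over $A$. They agree over $A[\frac1E]$, and by (\ref{eq:5.1}) they agree over $\BdR^+$. So they are equal.
\end{proof}

A crystal which is isomorphic to one of its successors gives a semi-stable lattice, by Theorem \ref{thm:2.3}. We show that a deep enough congruence suffices.

\begin{prop}\label{prop:5.5}
For each $h$ there is a constant $C_h$ with the following property. Suppose that $\fP$ has a successor $\fP'$ of height $h$ with $\fP'\equiv\fP\pmod{u^\ell}$, where $\ell>C_h$. Then there are a module $\fM$ as in Theorem \ref{thm:2.3} and a congruence $\fM\equiv\fP\pmod{u^\ell}$ which identifies the Frobenius of $\fM$ with $\varphi^*\fP\to\fP'\equiv\fP$.
\end{prop}

\begin{proof}
In this proof, constants depend only on $h$. Suppose first that two crystals $\fP,\fQ$ are congruent modulo $u^\ell$. Choose bases compatible with the congruence, and use them to identify $P=\varphi^*\fP$ with $Q=\varphi^*\fQ$. For a basis vector $x$, the two elements $x^{(j)}$ agree modulo $u^{p\ell}$, by Lemma \ref{lem:2.1}(2). By (\ref{eq:5.1}),
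\[
\cN x\equiv\frac\mu t\sum_{j=1}^h\frac{(-\mu)^{j-1}}jx^{(j)}\pmod{E^h}.
\]
In $\fS/E^h$ we have $u^i\in(p^{i-h})$ and $p^i\in(u^{i-h})$ for $i\ge h$. By faithful flatness, the two connection matrices modulo $E^h$ thus have entries in $p^{-C}(\fS/E^h)$, and they agree modulo $p^{p\ell-C}$. The horizontal bases modulo $E^h$ are found from these matrices in fewer than $h$ recursive steps, the $j$-th of which divides by $j\pi$. So for a suitable $C_h$, there is an isomorphism $\iota:P\to Q$ which is horizontal modulo $E^h$ and whose matrix is $\equiv1$ modulo $u^{\ell'}$, where $\ell'=p\ell-C_h$.

By (\ref{eq:5.1}), $\iota$ is equivariant modulo $E^h$. Hence, if $\fP'$ is a successor of $\fP$ of height $h$, then $\iota(\fP')$ is a successor of $\fQ$. The map $\iota^{-1}g\iota-g$ sends $P_A$ into $u^{\ell'}P_A$. So it sends $\fP'_A$ into $\fP'_A\cap u^{\ell'}\fP'_A[\frac1E]=u^{\ell'}\fP'_A$. That is, $\iota$ gives a congruence $\fP'\equiv\iota(\fP')\pmod{u^{\ell'}}$.

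Now start with $\fP_0=\fP$ and $\fP_1=\fP'$, and repeat this construction, transporting bases by $\iota$. We get successors $\fP_{i+1}$ of $\fP_i$ with $\fP_{i+1}\equiv\fP_i\pmod{u^{\ell_i}}$, where $\ell=\ell_0<\ell_1<\cdots$. The matrices of $g$ on the $\fP_i$ converge $u$-adically, uniformly in $g$. The matrices of $\varphi^*\fP_i\to\fP_{i+1}$ also converge, and their limit differs from the first one by an invertible factor. These limits define $\fM$. The two triviality conditions in Theorem \ref{thm:2.3} hold for every crystal, and they pass to the limit.
\end{proof}

An \textit{$(h,\ell)$-chain} is a finite sequence of crystals in which each term after the first is congruent modulo $u^\ell$ to a successor of height $h$ of the preceding term. The next proposition provides an $h$-free vector on a crystal which lies on a closed chain.

\begin{prop}\label{prop:5.6}
Let $h\ge2$ and $m,\ell\ge1$. There are a crystal $\fR$ and an $h$-free vector $y\in\varphi^*\fR$ with the following property. If $\fR'$ is the successor attached to $y$ by (\ref{eq:5.2}), then there is a $(2h,\ell)$-chain from $\varphi^{m*}\fR'$ to $\fR$.
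\end{prop}

\begin{proof}
\textit{Step 1: crystals of rank two.} Say that a crystal of rank two has \textit{level} $a\ge0$ if its fiber has a basis $x_0,x_1$ with $Nx_0=0$ and $pNx_1=p^ax_0$. Pullback by $\varphi$ raises the level by one.

Let $\lambda=\prod_{j\ge0}\varphi^j(E/E(0))\in\cO^\times$. Recall that $\mathfrak t=t/(p\lambda)$ generates the ideal $\nu A$ (cf. \cite[Section 3.2]{Liu10}). Let $G_K$ act on symbols $d_0,d_1$ by $gd_0=d_0$ and $gd_1=d_1+c(g)td_0$. Since $g(\lambda)/\lambda=\chi(g)\mathfrak t/g(\mathfrak t)\in A^\times$, the module $\fT=\fS\cdot p\lambda d_0\oplus\fS\cdot d_1$ is a crystal. It has level $0$.

We claim that a crystal $\fP$ of level $a\ge1$ has a successor of height $2$ and level $a-1$. Lift $x_0,x_1$ to a basis of $P=\varphi^*\fP$. By Lemma \ref{lem:5.3}(2), $x_1^{(1)}$ vanishes in $\bar k\otimes P$, and so $\cN x_1\equiv x''\pmod E$ for some $x''\in pP$. Put $x'=x_1-Ex''/\pi$. Then $\cN x'\equiv0\pmod E$ and $x'\equiv x_1+x''\pmod u$. By Lemma \ref{lem:5.4}, $\fS x_0\oplus\fS E^{-2}x'$ is a successor, and it has level $a-1$.

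Put $b=m+h+\ell+1$. We obtain a sequence $\fT_0,\fT_1,\dots$ of crystals, each a successor of height $2$ of the preceding one, as follows. Start with $\fT_0=\varphi^{b*}\fT$ and pull back $h$ times. Then lower the level until it is $0$, say at $\fT_{i_0}$. From there on, only pull back.

\textit{Step 2: free $\delta$-algebras.} The free $\delta$-algebra on generators $X_0,X_1$ over a $p$-torsion free $\delta$-ring is the polynomial ring in the $\delta^j(X_0),\delta^j(X_1)$. After inverting $p$, it is the polynomial ring in the $\varphi^j(X_0),\varphi^j(X_1)$ (cf. \cite[Section 2]{Prisms}). Give these variables degree $p^j$. For a free module $U$ of rank two, let $\Delta(U)$ be the part of degree $h-1$ of the free $\delta$-algebra on $U$. It is finite free, it is functorial in $U$, and it commutes with base change of $\delta$-rings. Put
\[
S_i=\bigoplus_{\sum a_jp^j=h-1}\ \bigotimes_j\mathrm{Sym}^{a_j}\fT_{i+j}.
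\]
Then $S_{i+1}$ is a successor of $S_i$ of height $2h$. Over the localization $\fS_{(p)}$ we have $\fT_{i+j}=\varphi^{j*}\fT_i$. So $\Delta(\fT_i)_{(p)}$ is an $\fS_{(p)}$-lattice in $S_i\otimes\mathrm{Frac}(\fS)$. Put
\[
\fR_i=S_i[\tfrac1p]\cap\Delta(\fT_i)_{(p)}.
\]
This module is reflexive, hence free. It is a crystal, because $\fR_{i,A}=S_{i,A}[\frac1p]\cap\Delta(W(\mathbf C^\flat)\otimes\fT_i)$ is $G_K$-stable. Checking after inverting $p$ and at $(p)$, we see that $\fR_{i+1}$ is a successor of $\fR_i$ of height $2h$.

If $\fT_{i+j}=\varphi^{j*}\fT_i$ for all $j\le h$, then $\fR_i=\Delta(\fT_i)$. So we have a chain from $\fR_0=\varphi^{b*}\Delta(\fT)$ to $\fR:=\Delta(\fT_{i_0})$. Since $\fT$ and $\fT_{i_0}$ both have level $0$, the crystals $\Delta(\fT)$ and $\fR$ have the same fiber $(F,N)$. Here $F=\Delta(\Zp X_0\oplus\Zp X_1)$, and $\partial=pN$ is the derivation with $\partial\varphi^j(X_0)=0$ and $\partial\varphi^j(X_1)=p^j\varphi^j(X_0)$.

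\textit{Step 3: the vector $y$.} Write $h-1=\sum h_jp^j$ in base $p$, and let $y\in\varphi^*\fR$ lift $\bar y=\prod_j\delta^j(X_1)^{h_j}\in F$. Let $\mathrm{ev}$ be the $\delta$-homomorphism to $\Zp$ with $X_0\mapsto1$ and $X_1\mapsto0$. Then $\mathrm{ev}\circ\exp(Y\partial)$ is a $\delta$-homomorphism to $\Qp[Y]$, where $\varphi(Y)=pY$, and it sends $X_1$ to $Y$.

By induction, $\delta^j(Y)$ has degree $p^j$, and its leading coefficient has valuation $-v(p^j!)$. So the coefficient of $Y^{h-1}$ in the image of $\bar y$ has valuation $-v((h-1)!)$. This says that $\mathrm{ev}(\partial^{h-1}\bar y)$ is a unit. Now $\partial$ preserves $F$ by Lemma \ref{lem:5.3}, and $\partial^h=0$ on $F$. Hence $\bar y,\dots,\partial^{h-1}\bar y$ are independent modulo $p$. By Lemma \ref{lem:5.3}(2), $y$ is $h$-free.

\textit{Step 4: closing the chain.} The fiber of $\varphi^{m*}\fR'$ is $(F',p^{m+1}N)$ for some $F\subset F'\subset p^{-h}F$. By Lemma \ref{lem:5.4}, $P+E^{-1}P_1$ is a successor for every direct summand $P_1$ of a pullback $P$. So one step of height $1$ can replace $F'$ by any module between $F'$ and $p^{-1}F'$. After $h$ such steps we reach the fiber $(p^{-h}F,p^{m+h+1}N)$. By Lemma \ref{lem:5.3}(3), the resulting crystal is congruent to $\varphi^{(m+h+1)*}\Delta(\fT)$ modulo $u$. After $\ell$ further pullbacks it is congruent to $\fR_0$ modulo $u^\ell$, and we continue with the chain of Step 2.
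\end{proof}

Next we choose a torsion model of $T$. Let $\fS_q=\Zp[\![u^{1/q}]\!]$ with $\varphi(u^b)=u^{pb}$, and let $G_K$ act semilinearly on $A\otimes_\fS\fS_q$ by $g(1\otimes u^b)=[\zeta]^{bc(g)}\otimes u^b$. The ring $W(\mathbf C^\flat)\otimes_\fS\fS_q$ is a product of copies of $W(\mathbf C^\flat)$, indexed by the $q$-th roots $\varpi$ of $\pi^\flat$. An element $g$ permutes the factors by $\varpi\mapsto g(\varpi)\zeta^{-c(g)/q}$, which is its action on the roots $\varpi^\sharp$ of $\pi$. Hence
\begin{equation}\label{eq:5.3}
(W(\mathbf C^\flat)\otimes_\fS\fS_q/p^n)^{\varphi=1}\cong T/p^nT.
\end{equation}

\begin{lem}\label{lem:5.7}
Define $b_0=0$ and $b_{j+1}=pb_j+p+1$. Let $J,w\ge1$, and put $n=Jw$ and $h=w+b_{J+1}$. Let $\cF$ be the ideal of $\fS_q/p^n$ generated by the $p^{n-jw}u^{b_j}$ for $1\le j\le J$. Then $\varphi(\cF)\subset u\cF$ and $E^h\cF\subset u\fS\cdot\varphi(\cF)$.
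\end{lem}

\begin{proof}
The first inclusion is clear. Since $p$ is prime to $q$, the $\fS$-span of $\varphi(\fS_q)$ contains $u^p\fS_q$. So $u\fS\cdot\varphi(\cF)$ contains the ideal generated by $p^{n-jw}u^{b_{j+1}}$ for each $0\le j\le J$. It therefore contains $p^w\cF$ and $u^{b_{J+1}}\cF$. Finally, $E^h\in(p^w,u^{h-w})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:5.1}]
We show that $\hs_T(n)\le2h$ for $n,h$ as in Lemma \ref{lem:5.7}. This suffices. Indeed, given a large $n'$, take $J=\lfloor\log_pn'-2\log_p\log_pn'\rfloor$ and $w=\lceil n'/J\rceil$. Then $n\ge n'$, and $h=(1+o(1))n'/\log_pn'$ because $b_{J+1}=O(p^J)$.

Choose $C'$ with $u^{C'}\in(E^{2h},p^n)$. Choose $m$ so that $\ell=p^{m-1}$ exceeds $2C'$ and $C_{2h}$, and take $\fR$ and $y$ from Proposition \ref{prop:5.6}. Let $\omega_1,\dots,\omega_s$ be monomials $p^au^b$ which generate $\cF$ over $\fS$, and write
\[
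E^h\omega_i=\sum_ja_{ij}\varphi(\omega_j),\qquad a_{ij}\in u\fS.
\]

\textit{Step 1: an operation on marked crystals.} A \textit{marking} of a crystal $\fQ$ is a tuple $x_1,\dots,x_s\in\fQ$. Let $y_i$ denote $y$ in the $i$-th summand of $\varphi^*\fR^s$. The vectors
\[
z_i=\sum_ja_{ij}\otimes x_j+y_i\in\varphi^*(\fQ\oplus\fR^s)
\]
are $h$-free, because the $y_i$ are. Let $\Phi(\fQ)$ be the successor of $\fQ\oplus\fR^s$ attached to them, marked by the $E^{-h}z_i$. If $\fQ'$ has the zero marking, then $\Phi(\fQ\oplus\fQ')=\Phi(\fQ)\oplus\varphi^*\fQ'$.

Call a linear map $f:\fQ\to\cF$ \textit{admissible} if $f_A$ is $G_K$-equivariant and $f(x_i)=\omega_i$. For example, $\bigoplus_i\fS x_i$ is a crystal with an admissible map, if we let $g$ act on $x_i$ by $[\zeta]^{bc(g)}$ when $\omega_i=p^au^b$. Given an admissible $f$, consider the map $\varphi^*(\fQ\oplus\fR^s)\to\cF$ which sends $1\otimes x$ to $\varphi(f(x))$ for $x\in\fQ$ and vanishes on $\varphi^*\fR^s$. It sends $z_i$ to $E^h\omega_i$. After inverting $E$, it sends $E^{j-h}z_i^{(j)}$ to
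\begin{equation}\label{eq:5.4}
E^{j-h}\mu^{-j}(\tau-1)^j(E^h\omega_i).
\end{equation}
This lies in $A\omega_i$, by Lemma \ref{lem:5.3}(1) for the rank one crystal $E^h\fS x_i$ in the example. So we obtain an admissible map $\Phi(f):\Phi(\fQ)\to\cF$.

The operation $\Phi$ has the following two properties.
\begin{itemize}
\item A congruence of marked crystals modulo $u^j$ induces one between their images modulo $u^{pj}$.
\item Two markings of one crystal have images which are congruent modulo $u$ as marked crystals.
\end{itemize}
Indeed, in both cases we have a congruence between the modules $\varphi^*(\fQ\oplus\fR^s)$ which matches the $z_i$; in the second case this uses $a_{ij}\in u\fS$. By Lemma \ref{lem:2.1}(2), it matches the generators in (\ref{eq:5.2}) and extends uniquely to the successors. Moreover, (\ref{eq:5.4}) does not depend on $\fQ$ or $f$. So if we start with admissible maps which agree (modulo $u^j\cF$ in the first case), then the induced maps agree under the new congruence.

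\textit{Step 2: iteration.} Let $\fP_j=\Phi^j(0)$, so that $\fP_1=\fR'^s$. Comparing any marking of $\fQ$ with the zero marking gives
\begin{equation}\label{eq:5.5}
\Phi^j(\fQ)\equiv\fP_j\oplus\varphi^{j*}\fQ\pmod{u^\ell}\qquad(j\ge m).
\end{equation}
After inverting $p$, both sides are the reduction of $\varphi^{j*}\fQ\oplus\bigoplus_{i=1}^j\varphi^{i*}\fR^s$, and the congruence is the identity. So all such congruences are compatible with one another.

Let $f$ be admissible. Since $\varphi^m(\cF)\subset u^\ell\cF$, the map $\Phi^j(f)$ has the form $(f_j,0)$ under (\ref{eq:5.5}), for a surjection $f_j:\fP_j\to\cF/u^\ell\cF$. This surjection does not depend on $(\fQ,f)$. To compare two choices, apply Step 1 to the map $f+f'$ on $\fQ\oplus\fQ'$, with the markings $(x_i,0)$ and $(0,x_i')$.

Now (\ref{eq:5.5}) for the crystal $\fP_1$ gives
\begin{equation}\label{eq:5.6}
\fP_{m+1}\equiv\fP_m\oplus\varphi^{m*}\fR'^s\pmod{u^\ell}.
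\end{equation}
Computing $f_{m+1}$ from $\fQ$ and $f_m$ from $\Phi(\fQ)$, we see that $f_{m+1}=(f_m,0)$ under (\ref{eq:5.6}). By construction, $f_{m+1}$ sends $1\otimes x$ to $\varphi(f_m(x))$ for $x\in\fP_m$, and it vanishes on $\varphi^*\fR^s$.

\textit{Step 3: the semi-stable lattice.} Let $\fA_1=\varphi^{m*}\fR',\dots,\fA_l=\fR$ be the chain of Proposition \ref{prop:5.6}, and put
\[
\fN=\fP_m\oplus\fA_1^s\oplus\dots\oplus\fA_l^s.
\]
Take the successor $\fP_{m+1}$ of $\fP_m\oplus\fA_l^s$, and for $i<l$ take the successor of $\fA_i^s$ given by the chain. Their sum is a successor of $\fN$ of height $2h$, and it is congruent to $\fN$ modulo $u^\ell$ by (\ref{eq:5.6}). Let $\fM$ be the module given by Proposition \ref{prop:5.5}. By Step 2, $(f_m,0,\dots,0)$ defines a surjection $\fM\to\cF/u^\ell\cF$ which is compatible with $\varphi$ and $G_K$. Lift it to a linear map $f^\circ:\fM\to\cF$.

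Let $U=\mathrm{Hom}_A(\fM_A,\cF_A)$. Using the linearized Frobenius maps, define $\Psi(f)=\varphi_\cF\circ\varphi^*f\circ\varphi_\fM^{-1}$ on $U[\frac1u]$. This operator is additive, commutes with $G_K$, and maps $u^jU$ into $u^{pj-C'}U$. So it is a contraction on $u^{\ell-C'}U$, which contains $\Psi(f^\circ)-f^\circ$. Hence $\Psi^i(f^\circ)$ converges to a $\varphi$-equivariant map $f:\fM\to\cF$, congruent to $f^\circ$ modulo $u^{\ell-C'}$. It is surjective by Nakayama's lemma. For $g\in G_K$, the element $g(f)-f$ lies in $u^{\ell-C'}U$ and is fixed by $\Psi$, so it is zero.

Finally, $\cF[\frac1u]=(\fS_q/p^n)[\frac1u]$, and taking $\varphi$-invariants is exact on \'etale $\varphi$-modules over $W(\mathbf C^\flat)$. By Theorem \ref{thm:2.3} and (\ref{eq:5.3}), $f$ exhibits $T/p^nT$ as a quotient of a semi-stable lattice with weights in $[0,2h]$.
\end{proof}

\begin{thebibliography}{BSSW24}
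\bibitem[BSSW24]{BSSW} T. Barthel, T. M. Schlank, N. Stapleton, and J. Weinstein, \emph{On the rationalization of the $K(n)$-local sphere}, arXiv:2402.00960.
\bibitem[Ber02]{Ber02} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002).
\bibitem[Ber04]{Ber04} L. Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004).
\bibitem[Ber08]{Ber08} L. Berger, \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008).
\bibitem[BS22]{Prisms} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).
\bibitem[BS23]{BS} B. Bhatt and P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. \textbf{11} (2023).
\bibitem[CC98]{CC} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998).
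\bibitem[Col08]{Col} P. Colmez, \emph{Espaces vectoriels de dimension finie et repr\'esentations de de Rham}, Ast\'erisque \textbf{319} (2008).
\bibitem[DR80]{DR} B. Dwork and P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259} (1980).
\bibitem[EG23]{EG} M. Emerton and T. Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. \textbf{215}, 2023.
\bibitem[FF18]{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).
\bibitem[Fon94]{Fon} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994).
\bibitem[Gao19]{Gao} H. Gao, \emph{Limit of torsion semi-stable Galois representations with unbounded weights}, arXiv:1905.08020.
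\bibitem[Gao23]{GaoBK} H. Gao, \emph{Breuil-Kisin modules and integral $p$-adic Hodge theory}, J. Eur. Math. Soc. \textbf{25} (2023).
\bibitem[GL20]{GL} H. Gao and T. Liu, \emph{Loose crystalline lifts and overconvergence of \'etale $(\varphi,\tau)$-modules}, Amer. J. Math. \textbf{142} (2020).
\bibitem[GY24]{GY} H. Guo and Z. Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.
\bibitem[Kis06]{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, 2006.
\bibitem[Liu07]{Liu07} T. Liu, \emph{Torsion $p$-adic Galois representations and a conjecture of Fontaine}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007).
\bibitem[Liu10]{Liu10} T. Liu, \emph{A note on lattices in semi-stable representations}, Math. Ann. \textbf{346} (2010).
\bibitem[Liu18]{Liu18} T. Liu, \emph{Compatibility of Kisin modules for different uniformizers}, J. Reine Angew. Math. \textbf{740} (2018).
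\bibitem[Moo]{Moon} Y. S. Moon, \emph{On Fontaine's conjecture for torsion crystalline local systems}, preprint.
\end{thebibliography}

\end{document}
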